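\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newlist{enua}{enumerate}{1}
\setlist*[enua]{label={\upshape(\arabic*)},nosep}
\newlist{enur}{enumerate}{1}
\setlist*[enur]{label={\upshape(\roman*)},nosep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\catmod}{\mathsf{mod}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
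\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ass}{\mathrm{ass}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\A}{\mathrm{A}^1}
\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\catF}{\mathcal{F}}
\newcommand{\catX}{\mathcal{X}}
\newcommand{\catY}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\kk}{\kappa}

\begin{document}
\title{KE-closed subcategories over an arbitrary commutative noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the subcategories of $\catmod R$ closed under kernels and extensions
(KE-closed subcategories) for every commutative noetherian ring $R$.
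Kobayashi and Saito obtained a classification when $R$ is $(S_2)$-excellent.
In general two further conditions appear, one on completions and one of finiteness.
It follows that all KE-closed subcategories are torsion-free classes if and only if
$\dim R\le 2$ and no two-dimensional local domain $R_\mm/\pp R_\mm$ is unmixed.
The classification extends to divisorial noetherian schemes.
We also show that it stops at this level:
unlike a KE-closed subcategory, a torsion-free class \emph{of} a KE-closed subcategory
need not be defined by conditions on depth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative noetherian ring and $\catmod R$ the category of finitely generated $R$-modules.
Two classical theorems describe subcategories of $\catmod R$ in terms of $\Spec R$.
By Gabriel \cite{Gab}, Serre subcategories correspond to specialization-closed subsets.
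By Takahashi \cite{Tak}, torsion-free classes correspond to arbitrary subsets.
Neither theorem needs a hypothesis on $R$.
The purpose of this paper is to prove a theorem of the same generality for
\emph{KE-closed subcategories}, the additive subcategories closed under kernels and extensions.

Kobayashi and Saito \cite{KS1} proved that KE-closed subcategories are torsion-free classes if $\dim R\le1$,
and that the converse holds for homomorphic images of Cohen--Macaulay rings.
Their sequel \cite{KS2} is the work closest to ours.
For $M\in\catmod R$, put
\[
\A(M):=\{\qq\in\Spec R\mid \depth_{R_\qq}M_\qq\le 1\},
\]
and for a subcategory $\catX$ let $\Ass\catX$ and $\A(\catX)$ be the unions of
$\Ass M$ and of $\A(M)$ over $M\in\catX$.
It is shown in \cite{KS2} that a KE-closed subcategory $\catX$ is determined by the pair $(\Ass\catX,\A(\catX))$.
The pairs that occur are found there when $R$ is $(S_2)$-excellent in the sense of \v{C}esnavi\v{c}ius \cite{Ces}:
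they are encoded by \emph{$2$-Bass functions}, which depend only on the poset $\Spec R$.
For general $R$ the classification was left open.

We determine the pairs that occur over any $R$.
For $\pp\in\Spec R$, let $\E(\pp)$ be the set of primes $\qq\supsetneq\pp$ such that
the completion of $R_\qq/\pp R_\qq$ has an associated prime of coheight one.

\begin{thma}[$=$ Theorem \ref{thm:main}]\label{thma:main}
Let $R$ be a commutative noetherian ring.
Then $\catX\mapsto(\Ass\catX,\A(\catX))$ is a bijection from the set of KE-closed subcategories of $\catmod R$
to the set of pairs $(\Phi,\Psi)$ of subsets of $\Spec R$ satisfying the following conditions.
\begin{enumerate}[label={\upshape(A\arabic*)},nosep]
\item $\Phi\subseteq\Psi\subseteq\bigcup_{\pp\in\Phi}V(\pp)$.
\item $\E(\pp)\subseteq\Psi$ for every $\pp\in\Phi$.
\item $\A(R/\pp)\setminus\Psi$ is finite for every $\pp\in\Phi$.
\end{enumerate}
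The inverse sends $(\Phi,\Psi)$ to $\{M\in\catmod R\mid\Ass M\subseteq\Phi,\ \A(M)\subseteq\Psi\}$.
\end{thma}

Both (A2) and (A3) exclude pairs that the poset $\Spec R$ would allow
(Examples \ref{ex:Lech} and \ref{ex:Hochster}).
Theorem \ref{thma:main} also tells exactly for which rings the description in \cite{KS2} is valid
(Corollary \ref{cor:Bass}),
and it extends to coherent sheaves on divisorial noetherian schemes (Theorem \ref{thm:scheme}).

Next we remove the hypothesis from the main theorem of \cite{KS1}.
In \cite{KS2} that hypothesis was weakened to $(S_2)$-excellence,
a criterion in terms of depths of modules was given,
and a two-dimensional domain was found over which every KE-closed subcategory is a torsion-free class.
The following result identifies all such rings intrinsically.
Recall that a noetherian local ring $A$ is \emph{unmixed} if
every associated prime of its completion has coheight $\dim A$.

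\begin{thma}[$=$ Theorem \ref{thm:KE=torf}]\label{thma:KE=torf}
The following are equivalent for a commutative noetherian ring $R$.
\begin{enur}
\item Every KE-closed subcategory of $\catmod R$ is a torsion-free class.
\item $\dim R\le2$, and $R_\mm/\pp R_\mm$ is not unmixed whenever $\pp\subseteq\mm$ are primes with $\htt(\mm/\pp)=2$.
\end{enur}
\end{thma}

The proofs have two ingredients.
The first is the class of modules $N$ such that every map from an object of $\catX$ to $N$ has its kernel in $\catX$.
This is a torsion-free class, so Takahashi's theorem applies to it.
We obtain a short new proof of the reconstruction theorem of \cite{KS2},
without the centers of endomorphism rings used in \cite{KS1,KS2}.
The second is a partial $(S_2)$-ification of $R/\pp$,
which raises the depth on a prescribed, not necessarily specialization-closed, set of primes.
The local finiteness criterion behind it is classical and goes back to Grothendieck \cite[Expos\'e VIII]{SGA2}.
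For full $(S_2)$-ifications and their obstructions, see \cite{Ces} and the recent work of Lyu \cite{Lyu}.

Finally, we ask how far these results continue.
By \cite{KS1}, the KE-closed subcategories are the torsion-free classes of torsion-free classes.
Iterating gives the \emph{$n$-fold torsion-free classes} of Uchida \cite{Uch}.
For $n\le2$ they are defined by conditions on depth,
and in dimension one the cases $n=1$ and $n=2$ agree.
Both patterns break down.

\begin{thma}[$=$ Theorems \ref{thm:3-fold} and \ref{thm:d-fold}]\label{thma:higher}
\leavevmode
\begin{enua}
\item Over some three-dimensional normal affine $\CC$-algebra,
there are two modules with the same depth at every prime
and a $3$-fold torsion-free class containing exactly one of them.
\item For every $d\ge3$, some $d$-dimensional Cohen--Macaulay local domain has
a $(d+1)$-fold torsion-free class that is not $d$-fold.
\end{enua}
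\end{thma}

Thus $n$-fold torsion-free classes are determined by depth over all commutative noetherian rings
if and only if $n\le2$.
We do not know whether (2) holds for $d=2$.

\medskip
\noindent
{\bf Conventions.}
Throughout, $R$ is a commutative noetherian ring.
Subcategories are full and closed under isomorphisms.
We write $\kk(\pp)$ for the residue field at $\pp$, and $V(\mathfrak a)$ for the set of primes containing $\mathfrak a$.
For $\Phi\subseteq\Spec R$ we put $\Phi^{\up}:=\bigcup_{\pp\in\Phi}V(\pp)$.
The zero module has depth $\infty$, so that $\Ass M\subseteq\A(M)\subseteq\Supp M$.

\section{Preliminaries: subcategories and depth}

We first fix the terminology and state the results that we quote.

\begin{dfn}
Let $\catY$ be an extension-closed additive subcategory of $\catmod R$.
\begin{enua}
\item A \emph{conflation} of $\catY$ is a short exact sequence with all three terms in $\catY$.
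\item A \emph{torsion-free class of $\catY$} is an extension-closed additive subcategory $\catX\subseteq\catY$
such that, for every conflation $0\to L\to M\to N\to0$ of $\catY$, $M\in\catX$ implies $L\in\catX$.
If $\catY=\catmod R$, we simply call $\catX$ a \emph{torsion-free class}.
\item A subcategory $\catX$ is an \emph{$n$-fold torsion-free class} if there is a chain
$\catX=\catF_n\subseteq\dots\subseteq\catF_0=\catmod R$
in which each $\catF_i$ is a torsion-free class of $\catF_{i-1}$.
\end{enua}
\end{dfn}

For subsets $\Phi\subseteq\Psi$ of $\Spec R$, we put
\[
\catmod^{\ass}_\Phi R:=\{M\in\catmod R\mid\Ass M\subseteq\Phi\},\qquad
\catmod_{\Phi,\Psi}R:=\{M\in\catmod^{\ass}_\Phi R\mid\A(M)\subseteq\Psi\}.
\]

\begin{fct}[{\cite[Theorem 4.1]{Tak}}]\label{fct:Tak}
The torsion-free classes of $\catmod R$ are exactly the subcategories
$\catmod^{\ass}_\Phi R$ with $\Phi\subseteq\Spec R$.
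\end{fct}

\begin{fct}[{\cite[Proposition 3.1]{KS1}}]\label{fct:2-fold}
A subcategory of $\catmod R$ is KE-closed if and only if it is a $2$-fold torsion-free class.
\end{fct}

\begin{fct}[{\cite[Chapter IV, \S1.1, Proposition 4]{Bou}}]\label{fct:Bou}
For $M\in\catmod R$ and $\Phi\subseteq\Ass M$, there is a submodule $L\subseteq M$
with $\Ass L=\Phi$ and $\Ass(M/L)=\Ass M\setminus\Phi$.
\end{fct}

\begin{lem}\label{lem:depth}
\leavevmode
\begin{enua}
\item For an exact sequence $0\to L\to M\to N\to0$ in $\catmod R$, we have
\[
\A(L)\subseteq\A(M)\cup\Ass N,\quad
\A(M)\subseteq\A(L)\cup\A(N),\quad
\Ass N\subseteq\Ass M\cup\A(L).
\]
\item If $a\in R$ is a nonzerodivisor on $M\in\catmod R$, then $\A(M)\cap V(a)=\Ass(M/aM)$.
In particular, this set is finite.
\item The subcategory $\catmod_{\Phi,\Psi}R$ is KE-closed for all $\Phi\subseteq\Psi$.
\end{enua}
\end{lem}
\begin{proof}
Part (1) is the depth lemma.
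Part (2) holds because $\depth(M/aM)_\qq=\depth M_\qq-1$ for $\qq\in V(a)$.
Part (3) follows from (1), since the image of a morphism in $\catmod_{\Phi,\Psi}R$
has its associated primes in $\Phi\subseteq\Psi$.
\end{proof}

A \emph{fractional ideal of $R/\pp$} is a nonzero finitely generated $R$-submodule $I$ of $\kk(\pp)$.
It satisfies $\Ass I=\{\pp\}$ and is isomorphic to an ideal of $R/\pp$.
The next lemma is a case of Grothendieck's finiteness theorem. We include the short proof.

\begin{lem}\label{lem:finite}
Let $\pp\subsetneq\qq$ be primes and $I$ a fractional ideal of $R/\pp$.
Then $H^1_{\qq R_\qq}(I_\qq)$ has finite length if and only if $\qq\notin\E(\pp)$.
In particular, $\E(\pp)\subseteq\A(I)$.
\end{lem}
\begin{proof}
Put $A:=R_\qq/\pp R_\qq$, and let $N$ be the completion of $I_\qq$.
Each of $A$ and $I_\qq$ embeds in the other, so $\Ass N=\Ass\widehat A$ by flatness.
Write $\widehat A$ as a quotient of a complete regular local ring $S$ of dimension $n$.
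The Matlis dual of $H^1_{\qq R_\qq}(I_\qq)$ is the finitely generated $S$-module $\Ext^{n-1}_S(N,S)$.
Its localization at a prime $P$ of height less than $n-1$ is zero.
If $\htt P=n-1$, local duality over $S_P$ shows that the localization is nonzero exactly when $P\in\Ass_SN$.
Hence the module has finite length exactly when $\widehat A$ has no associated prime of coheight one.
\end{proof}

\section{Reconstructing KE-closed subcategories via torsion-free classes}

In this section $\catX$ is a KE-closed subcategory of $\catmod R$.
We recover $\catX$ from $\Ass\catX$ and $\A(\catX)$ with the help of the subcategory
\[
\G(\catX):=\{N\in\catmod R\mid \Ker f\in\catX\text{ for every }f\colon X\to N\text{ with }X\in\catX\}.
\]

\begin{lem}\label{lem:G}
The subcategory $\G(\catX)$ is a torsion-free class.
It contains the cokernel of every monomorphism between objects of $\catX$, and in particular it contains $\catX$.
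\end{lem}
\begin{proof}
It is clearly closed under submodules.
Let $0\to N'\to N\to N''\to0$ be exact with $N',N''\in\G(\catX)$, and let $f\colon X\to N$ with $X\in\catX$.
The kernel $X'$ of $X\to N''$ lies in $\catX$, and hence so does $\Ker f=\Ker(X'\to N')$.
Thus $\G(\catX)$ is closed under extensions.

Now let $0\to Y'\to Y\to N\to0$ be exact with $Y',Y\in\catX$, and let $f\colon X\to N$ with $X\in\catX$.
The pullback $P:=X\times_NY$ is an extension of $X$ by $Y'$, so $P\in\catX$.
Therefore $\Ker f\cong\Ker(P\to Y)$ lies in $\catX$.
\end{proof}

\begin{prp}\label{prp:sub}
Let $X\in\catX$, and let $M\subseteq X$ be a submodule with $\Ass(X/M)\subseteq\A(\catX)$.
Then $M\in\catX$.
\end{prp}
\begin{proof}
By Lemma \ref{lem:G} and Fact \ref{fct:Tak},
we have $\G(\catX)=\catmod^{\ass}_\Theta R$ for some $\Theta\supseteq\Ass\catX$.
It suffices to prove $\A(\catX)\subseteq\Theta$.
Take $Y\in\catX$ and $\qq\in\A(Y)\setminus\Ass Y$.
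By Fact \ref{fct:Bou}, there is $L\subseteq Y$ such that
$\Ass L$ consists of the associated primes of $Y$ contained in $\qq$,
and $\Ass(Y/L)$ consists of the others.
Then $Y/L\in\G(\catX)$, so $L\in\catX$.
Moreover $L_\qq=Y_\qq$, so $\qq\in\A(L)$.
Every associated prime of $L$ is strictly contained in $\qq$,
so $\qq$ contains a nonzerodivisor $a$ on $L$.
Now $L/aL\in\G(\catX)$ by Lemma \ref{lem:G}, and $\qq\in\Ass(L/aL)$ by Lemma \ref{lem:depth}(2).
Hence $\qq\in\Theta$.
\end{proof}

\begin{lem}\label{lem:embed}
\leavevmode
\begin{enua}
\item Let $\pp\in\Ass\catX$, and let $W$ be an $R_\pp$-module of finite length.
Then there is $Y\in\catX$ with $\Ass Y\subseteq\{\pp\}$ and $Y_\pp\cong W$.
In particular, $\catX$ contains a fractional ideal of $R/\pp$.
\item Every $M\in\catmod R$ with $\Ass M\subseteq\Ass\catX$ embeds in an object of $\catX$.
\end{enua}
\end{lem}
\begin{proof}
(1) By Fact \ref{fct:Bou} and Proposition \ref{prp:sub}, there is $L\in\catX$ with $\Ass L=\{\pp\}$.
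Regard $L$ as a submodule of $L_\pp$, choose a simple $R_\pp$-submodule $W_0\subseteq L_\pp$,
and put $Y:=L\cap W_0$.
Since $L/Y$ embeds in $L_\pp/W_0$, we have $\Ass(L/Y)\subseteq\{\pp\}$.
So $Y\in\catX$ by Proposition \ref{prp:sub}.
This $Y$ is a fractional ideal with $Y_\pp=W_0\cong\kk(\pp)$, which settles the case of length one.

By induction on the length, we may assume that $W$ is an extension of $Y''_\pp$ by $Y'_\pp$,
where $Y',Y''\in\catX$ have no associated prime other than $\pp$.
Its class in $\Ext^1_R(Y'',Y')_\pp$ has the form $e/s$ with $e\in\Ext^1_R(Y'',Y')$ and $s\notin\pp$.
The middle term of $e$ has the required properties.

(2) By primary decomposition, we may assume $\Ass M=\{\pp\}$.
By (1), there is an isomorphism $M_\pp\to Y_\pp$ with $Y\in\catX$.
Up to a unit of $R_\pp$, it is the localization of a map $M\to Y$.
This map is injective because $M\to M_\pp$ is.
\end{proof}

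We arrive at the reconstruction theorem, which was first proved in \cite{KS2} by a different method.

\begin{thm}\label{thm:reconstruct}
We have $\catX=\catmod_{\Phi,\Psi}R$, where $\Phi=\Ass\catX$ and $\Psi=\A(\catX)$.
\end{thm}
\begin{proof}
Only the inclusion $\supseteq$ needs proof. Let $M\in\catmod_{\Phi,\Psi}R$.
By Lemma \ref{lem:embed}(2), $M$ is a submodule of some $X\in\catX$.
Lemma \ref{lem:depth}(1) gives $\Ass(X/M)\subseteq\Ass X\cup\A(M)\subseteq\Psi$.
Hence $M\in\catX$ by Proposition \ref{prp:sub}.
\end{proof}

\section{Classifying KE-closed subcategories}

A pair $(\Phi,\Psi)$ of subsets of $\Spec R$ is called \emph{admissible}
if it satisfies conditions (A1)--(A3) of Theorem \ref{thma:main}.
In this section we show that the admissible pairs are exactly those coming from KE-closed subcategories.

\subsection{The general case}
By Lemma \ref{lem:embed}(1), the main question is which depth conditions a fractional ideal can satisfy.

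\begin{prp}\label{prp:realize}
Let $\pp\in\Psi\subseteq\Spec R$. The following are equivalent.
\begin{enur}
\item There is a fractional ideal $I$ of $R/\pp$ with $\A(I)\subseteq\Psi$.
\item $\E(\pp)\subseteq\Psi$, and $\A(R/\pp)\setminus\Psi$ is finite.
\end{enur}
\end{prp}
\begin{proof}
Any two fractional ideals $I,J$ of $R/\pp$ become equal after inverting some $a\in R\setminus\pp$.
So $\A(I)$ and $\A(J)$ agree outside $V(a)$, and both meet $V(a)$ in a finite set by Lemma \ref{lem:depth}(2).
Thus
\begin{equation}\label{eq:finite}
\text{$\A(I)$ and $\A(J)$ differ by a finite set.}
\end{equation}

(i)$\Rightarrow$(ii): This follows from Lemma \ref{lem:finite} and \eqref{eq:finite}.

(ii)$\Rightarrow$(i):
For a fractional ideal $I$, put $B(I):=\A(I)\setminus\Psi$.
This set is finite by \eqref{eq:finite}.
As $\Spec R$ is noetherian, we can choose $I$ so that the closure $B(I)^{\up}$ is minimal.
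Suppose that $B(I)\ne\emptyset$, and let $\qq$ be a minimal element of $B(I)$.
Since $\qq\notin\Psi$, we have $\qq\supsetneq\pp$ and $\qq\notin\E(\pp)$.

An element of $\qq\setminus\pp$ acts invertibly on $\kk(\pp)$,
so all local cohomology of $\kk(\pp)$ with support in $\qq$ vanishes.
Hence, for every fractional ideal $J$,
\begin{equation}\label{eq:H1}
H^0_{\qq R_\qq}(J_\qq)=0,\qquad
H^1_{\qq R_\qq}(J_\qq)\cong\Gamma_\qq(\kk(\pp)/J)_\qq .
\end{equation}
Put $T:=\Gamma_\qq(\kk(\pp)/I)$.
By \eqref{eq:H1} and Lemma \ref{lem:finite}, the $R_\qq$-module $T_\qq$ has finite length.
Choose a finitely generated submodule $T'\subseteq T$ with $T'_\qq=T_\qq$,
and let $J$ be its preimage in $\kk(\pp)$.
Then $J$ is a fractional ideal.
The module $(\kk(\pp)/J)_\qq=(\kk(\pp)/I)_\qq/T_\qq$ has no $\qq$-torsion,
so $\qq\notin\A(J)$ by \eqref{eq:H1}.
Since $J$ and $I$ agree outside $V(\qq)$, we get
\[
B(J)\subseteq\bigl(B(I)\cup V(\qq)\bigr)\setminus\{\qq\}.
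\]
The right-hand side lies in $B(I)^{\up}$.
By the minimality of $\qq$, none of its elements is contained in $\qq$.
Therefore $B(J)^{\up}\subseteq B(I)^{\up}\setminus\{\qq\}$, contrary to the choice of $I$.
So $B(I)=\emptyset$.
\end{proof}

Note that passing from $I$ to $J$ may create new primes of depth one above $\qq$.
This is why the induction is on the closure of $B(I)$ and not on its cardinality.
Lowering the depth at a single prime is easier.

\begin{lem}\label{lem:lower}
Let $\pp\subsetneq\qq$ be primes and $I$ a fractional ideal of $R/\pp$.
Then there is a submodule $I'\subseteq I$ with $\Ass(I/I')=\{\qq\}$
and $\qq\in\A(I')\subseteq\A(I)\cup\{\qq\}$.
\end{lem}
\begin{proof}
Since $I_\qq\ne0$, there is a nonzero map $I\to\kk(\qq)$.
Let $I'$ be its kernel, so that $\Ass(I/I')=\{\qq\}$.
As $\qq\notin\Ass I$, the rest follows from Lemma \ref{lem:depth}(1).
\end{proof}

\begin{thm}\label{thm:main}
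The assignments $\catX\mapsto(\Ass\catX,\A(\catX))$ and $(\Phi,\Psi)\mapsto\catmod_{\Phi,\Psi}R$
are mutually inverse, inclusion-preserving bijections between
the KE-closed subcategories of $\catmod R$ and the admissible pairs.
\end{thm}
\begin{proof}
Let $\catX$ be KE-closed, and put $(\Phi,\Psi):=(\Ass\catX,\A(\catX))$.
Condition (A1) holds because $\Ass M\subseteq\A(M)\subseteq(\Ass M)^{\up}$ for all $M$.
For $\pp\in\Phi$, Lemma \ref{lem:embed}(1) gives a fractional ideal of $R/\pp$ in $\catX$.
So (A2) and (A3) hold by Proposition \ref{prp:realize}.
By Theorem \ref{thm:reconstruct}, we have $\catX=\catmod_{\Phi,\Psi}R$.

Conversely, let $(\Phi,\Psi)$ be admissible.
Then $\catX:=\catmod_{\Phi,\Psi}R$ is KE-closed by Lemma \ref{lem:depth}(3).
For each $\pp\in\Phi$ it contains a fractional ideal of $R/\pp$, by Proposition \ref{prp:realize}.
Hence $\Ass\catX=\Phi$.
Let $\qq\in\Psi\setminus\Phi$.
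By (A1), there is $\pp\in\Phi$ with $\pp\subsetneq\qq$.
Applying Lemma \ref{lem:lower} to a fractional ideal $I\in\catX$ of $R/\pp$,
we obtain $I'\in\catX$ with $\qq\in\A(I')$.
Hence $\A(\catX)=\Psi$.
\end{proof}

\subsection{Comparison with torsion-free classes and Bass functions}
We can now answer the question in the title of \cite{KS1} for every ring.

\begin{thm}\label{thm:KE=torf}
The following are equivalent.
\begin{enur}
\item Every KE-closed subcategory of $\catmod R$ is a torsion-free class.
\item $\E(\pp)=V(\pp)\setminus\{\pp\}$ for every $\pp\in\Spec R$.
\item $\dim R\le2$, and $R_\mm/\pp R_\mm$ is not unmixed whenever $\pp\subseteq\mm$ are primes with $\htt(\mm/\pp)=2$.
\end{enur}
\end{thm}
\begin{proof}
(i)$\Leftrightarrow$(ii):
Each pair $(\Phi,\Phi^{\up})$ is admissible and corresponds to $\catmod^{\ass}_\Phi R$.
By Fact \ref{fct:Tak} and Theorem \ref{thm:main}, (i) says that there are no other admissible pairs.
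If (ii) holds, this follows from (A1) and (A2).
If (ii) fails, take $\qq\supsetneq\pp$ with $\qq\notin\E(\pp)$.
Then $(\{\pp\},V(\pp)\setminus\{\qq\})$ is another admissible pair.

(ii)$\Leftrightarrow$(iii):
We first show that (ii) implies $\dim R\le2$.
Suppose that $\pp\subsetneq\pp_1\subsetneq\pp_2\subsetneq\pp_3$ is a chain of primes,
and take $a\in\pp_1\setminus\pp$.
Infinitely many primes lie between $\pp_1$ and $\pp_3$.
By (ii) and Lemma \ref{lem:finite}, they all belong to $\A(R/\pp)\cap V(a)$.
This contradicts Lemma \ref{lem:depth}(2).

Now assume $\dim R\le2$, and let $\pp\subsetneq\qq$.
The completion of $A:=R_\qq/\pp R_\qq$ has positive depth,
so its associated primes have coheight one or two.
If $\dim A=1$, then $\qq\in\E(\pp)$.
If $\dim A=2$, then $\qq\in\E(\pp)$ exactly when $A$ is not unmixed.
\end{proof}

A local domain that is a quotient of a Cohen--Macaulay ring is unmixed \cite[Theorem 2.1.15]{BH}.
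So for quotients of Cohen--Macaulay rings, (iii) reads $\dim R\le1$, and we recover the main theorem of \cite{KS1}.

Put $C(\pp):=\{\qq\in V(\pp)\mid\htt(\qq/\pp)\le1\}$.
Call $(\Phi,\Psi)$ a \emph{Bass pair} if it satisfies (A1) and $C(\pp)\subseteq\Psi$ for all $\pp\in\Phi$.
These pairs encode the $2$-Bass functions of \cite{KS2}:
the function takes the value $0$ on $\Phi$, $1$ on $\Psi\setminus\Phi$,
$2$ on $\Phi^{\up}\setminus\Psi$, and $\infty$ elsewhere.
Every admissible pair is a Bass pair, since $C(\pp)\subseteq\{\pp\}\cup\E(\pp)$.

\begin{cor}\label{cor:Bass}
The following are equivalent.
\begin{enur}
\item Every Bass pair comes from a KE-closed subcategory of $\catmod R$.
\item For every prime $\pp$, the ring $R/\pp$ has a nonzero ideal $I$ such that
$\depth I_\qq\ge\min\{2,\htt(\qq/\pp)\}$ for all $\qq\in V(\pp)$.
\item For every prime $\pp$, we have $\E(\pp)\subseteq C(\pp)$,
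and $R/\pp$ satisfies $(S_2)$ on a nonempty open subset of its spectrum.
\end{enur}
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, (i) holds if and only if the Bass pair $(\{\pp\},C(\pp))$ is admissible for every $\pp$.
By Proposition \ref{prp:realize}, this is equivalent to (ii).
The set $\A(R/\pp)\setminus C(\pp)$ does not contain $\pp$.
By Lemma \ref{lem:depth}(2), it is therefore finite if and only if it misses a nonempty open subset of $V(\pp)$.
This gives the equivalence with (iii).
\end{proof}

The next two examples show that neither (A2) nor (A3) follows from the other conditions, even for Bass pairs.

\begin{ex}\label{ex:Lech}
By Lech's theorem \cite{Lech}, a complete noetherian local ring of positive depth containing a field
is the completion of a noetherian local domain.
Let $(R,\mm)$ be such a domain with $\widehat R\cong\CC[[x,y,z]]/(xz,yz)$.
Then $\dim R=2$ and $\mm\in\E((0))$.
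The Bass pair $(\{(0)\},\Spec R\setminus\{\mm\})$ satisfies (A3) but not (A2).
By Theorem \ref{thm:KE=torf}, every KE-closed subcategory of $\catmod R$ is a torsion-free class.
\end{ex}

\begin{ex}\label{ex:Hochster}
The ring $B=\CC[x^2,x^3,xy,y]$ has dimension two and depth one at its homogeneous maximal ideal $\mathfrak n$.
Take the tensor product over $\CC$ of countably many copies $(B_i,\mathfrak n_i)$,
and invert the elements outside all the ideals generated by the $\mathfrak n_i$.
By Hochster \cite[Proposition 1]{Hoc}, the result is a noetherian domain $R$
whose maximal ideals are the $\mathfrak n_iR$,
and whose local ring at $\mathfrak n_iR$ is that of $L_i\otimes_\CC B$ at the extension of $\mathfrak n$, for a field $L_i$.
These local rings are unmixed, of dimension two and depth one.
So $\E((0))$ is the set of height one primes, and $\A(R)=\Spec R$.
The Bass pair $(\{(0)\},C((0)))$ satisfies (A2) but not (A3), although every local ring of $R$ is excellent.
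The KE-closed subcategories $\catX$ with $\Ass\catX=\{(0)\}$ correspond to the \emph{finite} sets of maximal ideals.
\end{ex}

\subsection{The case of schemes}
A noetherian scheme $X$ is \emph{divisorial} if it is covered by finitely many affine open sets $U_i=X_{s_i}$,
where $s_i$ is a global section of a line bundle $L_i$.
Quasi-projective schemes over noetherian rings are examples.
The sets $\Ass M$, $\A(M)$ and $\E(x)$ are defined through stalks.
Admissible pairs of subsets of $X$ are defined as before,
with specialization in place of inclusion,
and the structure sheaf of the reduced closure $\overline{\{x\}}$ in place of $R/\pp$.
The following is the counterpart for KE-closed subcategories of Saito's classification of torsion-free classes \cite{Sai}.
The use of locally split monomorphisms follows \cite[Section 3]{KS2}.

\begin{thm}\label{thm:scheme}
Let $X$ be a divisorial noetherian scheme.
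Then $\catX\mapsto(\Ass\catX,\A(\catX))$ is a bijection from the KE-closed subcategories of $\coh X$
that are stable under tensoring with line bundles to the admissible pairs of subsets of $X$.
\end{thm}
\begin{proof}
Let $\catX$ be such a subcategory, with pair $(\Phi,\Psi)$.
The inclusion $\iota\colon U_i\to X$ is affine, and $\iota_*\iota^*N=\varinjlim_nN\otimes L_i^{n}$.
Hence
\[
\Ext^j_{U_i}(M|_{U_i},N|_{U_i})=\varinjlim\nolimits_n\Ext^j_X(M,N\otimes L_i^{n})
\qquad(M,N\in\coh X).
\]
As $L_i$ is trivial on $U_i$, the cases $j=0,1$ show that the restrictions of objects of $\catX$
form a KE-closed subcategory of $\coh U_i$.
Its pair is $(\Phi\cap U_i,\Psi\cap U_i)$.
Admissibility can be checked on the $U_i$, so $(\Phi,\Psi)$ is admissible by Theorem \ref{thm:main}.

Define $\catY:=\{M\in\coh X\mid\Ass M\subseteq\Phi,\ \A(M)\subseteq\Psi\}$, and let $M\in\catY$.
By Theorem \ref{thm:reconstruct} and the case $j=0$,
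there are maps $M\to Y_i$ with $Y_i\in\catX$ that are isomorphisms on $U_i$.
They give a locally split monomorphism $M\to Y:=\bigoplus_iY_i$.
Its cokernel is locally a summand of $Y$, so it lies in $\catY$,
and hence it also embeds in some $Y'\in\catX$.
Thus $M\cong\Ker(Y\to Y')\in\catX$.
This proves $\catX=\catY$, and so the map is injective.

Conversely, let $(\Phi,\Psi)$ be admissible.
The subcategory $\catY$ defined as above is KE-closed and stable under tensoring with line bundles.
For $x\in\Phi$, call a nonzero coherent subsheaf of the constant sheaf $\kk(x)$ on $\overline{\{x\}}$ a fractional ideal.
Then the proofs of Proposition \ref{prp:realize} and Lemma \ref{lem:lower} apply on $X$.
Indeed, \eqref{eq:finite} can be checked on the finitely many $U_i$,
the space $X$ is noetherian,
and $T'$ exists because the quasi-coherent sheaf $T$ is the union of its coherent subsheaves.
As in Theorem \ref{thm:main}, it follows that the pair of $\catY$ is $(\Phi,\Psi)$.
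\end{proof}

\section{Torsion-free classes of a KE-closed subcategory}

We begin with the torsion-free classes of a torsion-free class.
They were classified in \cite[Section 5]{KS1} for $\dim R\le1$, and we can now drop that assumption.

\begin{cor}
For $\Theta\subseteq\Spec R$, the torsion-free classes of $\catmod^{\ass}_\Theta R$
correspond bijectively to the admissible pairs $(\Phi,\Psi)$
with $\Phi\subseteq\Theta$ and $\Theta\cap\Phi^{\up}\subseteq\Psi$.
\end{cor}
\begin{proof}
By Fact \ref{fct:2-fold} and Theorem \ref{thm:main},
it suffices to consider $\catX=\catmod_{\Phi,\Psi}R$ with $(\Phi,\Psi)$ admissible and $\Phi\subseteq\Theta$.
Suppose that $\Theta\cap\Phi^{\up}\subseteq\Psi$,
and let $0\to L\to M\to N\to0$ be a conflation of $\catmod^{\ass}_\Theta R$ with $M\in\catX$.
Then $\Ass N\subseteq\Theta\cap\Supp M\subseteq\Psi$, so $L\in\catX$ by Proposition \ref{prp:sub}.

Conversely, suppose that $\catX$ is a torsion-free class of $\catmod^{\ass}_\Theta R$,
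and let $\qq\in(\Theta\cap\Phi^{\up})\setminus\Phi$.
Take $\pp\in\Phi$ with $\pp\subsetneq\qq$, a fractional ideal $I\in\catX$ of $R/\pp$,
and $I'$ as in Lemma \ref{lem:lower}.
Then $0\to I'\to I\to I/I'\to0$ is a conflation, so $I'\in\catX$ and $\qq\in\Psi$.
\end{proof}

If the ambient torsion-free class is replaced by a KE-closed subcategory, depth no longer suffices.
The idea of the next example is to test the vanishing of cohomology
after twisting by a deformation of the trivial line bundle.

Let $C\subseteq\PP^2_\CC$ be a smooth cubic.
Put $V:=C\times\PP^1$ and $\OO_V(t):=\OO_C(t)\boxtimes\OO_{\PP^1}(t)$, and define
\[
R:=\bigoplus_{t\in\mathbb Z}H^0(V,\OO_V(t)),\qquad
W:=\bigoplus_{t\in\mathbb Z}H^0\bigl(V,\OO_C(t)\boxtimes\OO_{\PP^1}(t-2)\bigr).
\]
Then $R$ is a three-dimensional normal affine $\CC$-algebra, and $W\in\catmod R$ is its canonical module.

\begin{thm}\label{thm:3-fold}
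The modules $R$ and $W$ have the same depth at every prime,
but some $3$-fold torsion-free class of $\catmod R$ contains $W$ and not $R$.
\end{thm}
\begin{proof}
Let $\mm$ be the irrelevant ideal and $U:=\Spec R\setminus\{\mm\}$.
The projection $\pi\colon U\to V$ is affine, with $\pi_*\OO_U=\bigoplus_t\OO_V(t)$.
Both $R$ and $W$ are modules of global sections of line bundles on $U$.
So they have the same depth at each point of $U$, and depth at least two at $\mm$.
We have $H^2_\mm(R)_0=H^1(C,\OO_C)\ne0$ and $H^2_\mm(W)_0=H^1(\PP^1,\OO(-2))\ne0$.
Hence both depths at $\mm$ are equal to two.

Fix a closed point $o\in C$, and let $D:=\OO_{C,o}$, with uniformizer $s$.
A subscript $D$ denotes base change from $\CC$ to $D$.
Let $P$ be the restriction to $C_D$ of $\OO_{C\times C}(\Delta-\{o\}\times C)$, where $\Delta$ is the diagonal.
It is trivial on the closed fiber, and nontrivial of degree zero on the generic fiber.
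The $D$-module $H^0(C_D,P(t))$ is torsion-free.
The $D$-module $H^1(C_D,P(t))$ is finitely generated, and its reduction modulo $s$ is $H^1(C,\OO_C(t))$.
Therefore
\begin{equation}\label{eq:P}
H^0(C_D,P(t))=0\ \ (t\le0),\qquad H^1(C_D,P(t))=0\ \ (t>0),\qquad H^1(C_D,P)\ne0.
\end{equation}

Let $\mathcal P$ be the pullback of $P$ to $U_D$.
For $M\in\catmod R$, put $F^i(M):=H^i(U_D,\widetilde{M}_D\otimes\mathcal P)$.
Short exact sequences of $R$-modules induce long exact sequences of the $F^i$.
Define
\[
\catY:=\{M\in\catmod R\mid\depth M_\mm\ge2\},\qquad
\catX:=\{M\in\catY\mid F^1(M)=0\}.
\]
The subcategory $\catY$ is KE-closed by Lemma \ref{lem:depth}(3), and $\catX$ is closed under extensions.
For $M\in\catY$ we have $H^0(U,\widetilde M)=M$.
Fixing a trivialization of $P$ on the closed fiber, we thus get a natural exact sequence
\begin{equation}\label{eq:s}
0\to F^0(M)\xrightarrow{\ s\ }F^0(M)\to M\to F^1(M).
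\end{equation}
Moreover, $F^0(M)$ is finitely generated over $R_D$.
Indeed, since $U_D$ is quasi-affine, $\mathcal P^{-1}$ is generated by finitely many global sections.
So there is a locally split embedding of $\mathcal P$ in some $\OO_{U_D}^{\oplus r}$,
and $F^0(M)$ embeds in $M_D^{\oplus r}$.

Let $0\to L\to M\to N\to0$ be a conflation of $\catY$ with $M\in\catX$.
Then $F^1(L)$ is the cokernel of $F^0(M)\to F^0(N)$, so it is finitely generated over $R_D$.
Being a higher cohomology group on $U_D$, it is $\mm$-power torsion.
Hence it is finitely generated over $D$.
By \eqref{eq:s}, the composite $F^0(M)\to M\to N$ is surjective, and $F^0(N)/sF^0(N)$ embeds in $N$.
So $F^0(M)\to F^0(N)/sF^0(N)$ is surjective, that is, $F^1(L)=sF^1(L)$.
Nakayama's lemma gives $L\in\catX$.
Thus $\catX$ is a torsion-free class of $\catY$, and it is $3$-fold by Fact \ref{fct:2-fold}.

Finally, we push forward along $\pi$ and use the K\"unneth formula.
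The module $F^1(R)$ contains $H^1(C_D,P)\ne0$, so $R\notin\catX$.
On the other hand,
\[
F^1(W)=\bigoplus_{t}\Bigl(H^0(C_D,P(t))\otimes H^1(\PP^1,\OO(t-2))
\ \oplus\ H^1(C_D,P(t))\otimes H^0(\PP^1,\OO(t-2))\Bigr).
\]
The factor $H^1(\PP^1,\OO(t-2))$ vanishes for $t>0$, and $H^0(\PP^1,\OO(t-2))$ vanishes for $t\le0$.
By \eqref{eq:P}, every summand is zero. Hence $W\in\catX$.
\end{proof}

In the terminology of $n$-fold classes, \cite{KS1} shows for $d=1$ that $\dim R\le d$
forces every $(d+1)$-fold torsion-free class to be $d$-fold.
This fails for all $d\ge3$.

\begin{thm}\label{thm:d-fold}
Let $d\ge3$, and let $(R,\mm)$ be the local ring at the vertex of the affine cone over
the Segre embedding of $\PP^1_\CC\times\PP^{d-2}_\CC$.
Then $\catmod R$ has a $(d+1)$-fold torsion-free class that is not $d$-fold.
\end{thm}
\begin{proof}
Put $S:=\bigoplus_tH^0(\OO(t,t))$ and $J:=\bigoplus_tH^0(\OO(t,t+1))$,
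and let $I$ be the localization of $J$ at the vertex.
By the K\"unneth formula, $R$ and $I$ have depth $d=\dim R$.
The ring $S=\gr_\mm R$ is a domain of multiplicity $d-1$.
The $S$-module $J$ is torsion-free of rank one, and it is minimally generated by $d-1$ elements of degree zero.
In particular $\gr_\mm I=J$.
Also, $I$ is invertible on the punctured spectrum $U$.
Let $\catX$ consist of the modules $I^{\oplus a}$ with $a\ge0$. Note that $R\notin\catX$.

We show that $\catX$ is $(d+1)$-fold.
By the depth lemma, the subcategories $\{M\mid\depth M\ge i\}$ for $0\le i\le d$
exhibit the category $\catY$ of maximal Cohen--Macaulay modules as a $d$-fold torsion-free class.
So it suffices to prove that $\catX$ is a torsion-free class of $\catY$.
An extension of two objects of $\catX$ splits on $U$, because $H^1(U,\OO_U)=H^2_\mm(R)=0$.
Taking global sections, we see that it splits over $R$.

Now let $0\to L\to I^{\oplus a}\to N\to0$ be a conflation of $\catY$, and let $b$ be the rank of $N$.
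The multiplicity of $N$ is $b(d-1)$, so $\gr_\mm N$ has rank $b$ over $S$.
It is a quotient of $J^{\oplus a}$.
Hence we can choose $b$ of the $a$ summands so that $J^{\oplus b}\to\gr_\mm N$ is generically bijective,
and therefore injective.
In degree zero, this gives an injection $(I/\mm I)^{\oplus b}\to N/\mm N$ whose source has dimension $b(d-1)$.
The minimal number of generators of a maximal Cohen--Macaulay module is at most its multiplicity,
so this injection is bijective.
Thus $I^{\oplus b}\to N$ is surjective, and it is an isomorphism by comparing ranks.
It follows that $L\cong I^{\oplus(a-b)}\in\catX$.

It remains to show that $\catX$ is not $d$-fold.
Starting from $M_0:=R$, we construct exact sequences
\[
0\to M_j\to I^{\oplus a_j}\to M_{j+1}\to0\qquad(0\le j<d)
\]
such that each $M_j$ is locally free on $U$ and $\depth M_j\ge d-j$.
Given $M_j$ with $j<d$, take the map $M_j\to I^{\oplus a_j}$ defined by generators of $\Hom_R(M_j,I)$.
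It is a locally split monomorphism on $U$, and it is injective since $\depth M_j>0$.
Its cokernel $M_{j+1}$ has the stated properties by the depth lemma.

Suppose that $\catX=\catF_d\subseteq\dots\subseteq\catF_0=\catmod R$ is a chain of successive torsion-free classes.
If $M_j$ and $M_{j+1}$ lie in $\catF_{i-1}$, then the sequence above is a conflation of $\catF_{i-1}$,
and so $M_j\in\catF_i$.
By induction on $i$, we get $M_j\in\catF_i$ whenever $i+j\le d$.
In particular $R=M_0\in\catX$, a contradiction.
\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[\v{C}es]{Ces} K.~\v{C}esnavi\v{c}ius, \emph{Macaulayfication of Noetherian schemes}, Duke Math. J. \textbf{170} (2021), 1419--1455.

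\bibitem[Gab]{Gab} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[Hoc]{Hoc} M.~Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem[KS1]{KS1} T.~Kobayashi and S.~Saito, \emph{When are KE-closed subcategories torsion-free classes?}, Math. Z. (2024); arXiv:2309.01044.

\bibitem[KS2]{KS2} T.~Kobayashi and S.~Saito, \emph{Classifying KE-closed subcategories over a commutative noetherian ring}, arXiv:2509.05767.

\bibitem[Lec]{Lech} C.~Lech, \emph{A method for constructing bad Noetherian local rings}, Lecture Notes in Math. \textbf{1183}, Springer, 1986, 241--247.

\bibitem[Lyu]{Lyu} S.~Lyu, \emph{$(S_2)$-ifications, semi-Nagata rings, and the lifting problem}, arXiv:2505.00521.

\bibitem[Sai]{Sai} S.~Saito, \emph{Classifying torsionfree classes of the category of coherent sheaves and their Serre subcategories}, J. Pure Appl. Algebra \textbf{229} (2025).

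\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Tak]{Tak} R.~Takahashi, \emph{Classifying subcategories of modules over a commutative noetherian ring}, J. London Math. Soc. (2) \textbf{78} (2008), 767--782.

\bibitem[Uch]{Uch} Y.~Uchida, \emph{A characterization of 2-fold torsion classes induced by $\tau$-rigid modules}, arXiv:2503.11184.

\end{thebibliography}
\end{document}
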